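\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[center]{titlesec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{con}{Conjecture}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\wB}{\widetilde{B}}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Isovariant Maps, Degrees, and Power Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An isovariant map between representations of a finite abelian group forces a system of Borsuk--Ulam inequalities on the dimensions of fixed subspaces. We prove that these inequalities do not guarantee the existence of such a map. This settles, in the negative, the question left open by Nagasaki of whether every finite abelian group has the complete IB-property. The cyclic group of order $420$ is a counterexample, and there are counterexamples of odd order as well. The obstruction comes from the first $p$-torsion in the stable homotopy groups of spheres.

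\medskip\noindent
\emph{Keywords:} isovariant map, Borsuk--Ulam theorem, Burnside ring

\noindent
\emph{MSC:} Primary 57S17; Secondary 55M20, 55Q45
\end{abstract}

A continuous equivariant map is called \emph{isovariant} if it preserves the stabiliser of every point. Let $V$ and $W$ be real representations of a finite abelian group $G$. If there is an isovariant map $V\to W$, then Wasserman's isovariant Borsuk--Ulam theorem \cite{Was}, applied to the subquotients of $G$, gives
\begin{equation}\label{BU}
\dim V^H-\dim V^K\;\le\;\dim W^H-\dim W^K\qquad\text{for all } H\le K\le G .
\end{equation}
Nagasaki studies the converse \cite{Nag}. In his terminology, $G$ has the \emph{complete IB-property} if every pair $(V,W)$ satisfying \eqref{BU} admits an isovariant map. He establishes this property for abelian $p$-groups and for cyclic groups of order $p^mq^n$ or $pqr$, where $p,q,r$ are primes. Whether all finite abelian groups have it has, to our knowledge, remained open.

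We show that they do not. Write $L_n$ for a complex one-dimensional representation of the cyclic group $C_{420}$ whose character has order $n$. The representations
\begin{align*}
V&=L_{12}\oplus L_{20}\oplus L_{28}\oplus L_{30}\oplus L_{42}\oplus L_{420},\\
W&=L_{4}\oplus L_4\oplus L_{6}\oplus L_{10}\oplus L_{14}\oplus L_{60}\oplus L_{84}\oplus L_{210}
\end{align*}
satisfy \eqref{BU}, but no isovariant map $V\to W$ exists (Theorem~\ref{th420}). The failure is not special to the prime $2$. For every prime $p$, the property fails as soon as the exponent of $G$ is divisible by $p^2$ and by sufficiently many other primes (Corollary~\ref{corfinal}).

The argument gives the primes two different jobs. The subgroup $C_{p^2}$ controls degrees: it forces certain restrictions of an isovariant map to have degree divisible by $p$ exactly once. The other primes force the map to split, up to homotopy, into factors of these degrees. The splittings are arranged in a family along which the factors get permuted. A power operation detects this permutation, although the family is homotopic to a constant one.

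In Section~\ref{s1} we attach a pair of representations satisfying \eqref{BU} to a combinatorial object that we call a weighted system. Section~\ref{s2} introduces explicit splitting homotopies and determines the $p$-parts of the relevant degrees (Proposition~\ref{degF}).

Section~\ref{s3} concerns a mod $p$ characteristic class of families of maps. Its value on a permuted family of $p$-th power maps comes from a well-known formula in the Burnside ring. The new ingredient is that, for suitably split families, the class depends only on the degrees of the factors (Proposition~\ref{rigid}).

In Section~\ref{s4} we combine these facts into a non-existence criterion (Theorem~\ref{main}), which is the central result of the paper. The last Section~\ref{s5} applies the criterion to two weighted systems and ends with a conjecture about the groups that it cannot reach.

\section{Weighted systems}\label{s1}

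A prime $p$ is fixed throughout, and all maps are continuous. For a finite set $X$ and a subset $D\subseteq X$, we regard $\bC^D$ as a coordinate subspace of $\bC^X$. The standard basis vectors are denoted by $e_x$, $x\in X$.

A \emph{weighted system} is a triple $(X,\sL,\beta)$ of the following kind:
\begin{enumerate}
\item $X$ is a finite set.
\item $\sL$ is a family of subsets of $X$ that contains $\emptyset$ and $X$ and is closed under intersections.
\item $\beta:X\to\{1,-1\}$ is a function whose \emph{weight} $\beta(D)=\sum_{x\in D}\beta(x)$ is monotone on $\sL$. That is, $\beta(D)\le\beta(D')$ whenever $D\subseteq D'$ both lie in $\sL$.
\end{enumerate}
In particular, $0\le\beta(D)\le\beta(X)$ for all $D\in\sL$.

Choose \emph{generators} $D_1,\dots,D_k\in\sL$, so that every member of $\sL$ is an intersection of some of them. The empty intersection is $X$. Choose also distinct primes $q_1,\dots,q_k$ different from $p$, and put
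\[
G=C_{p^2}\times C_{q_1}\times\dots\times C_{q_k}.
\]
Let $h$ be a faithful character of $C_{p^2}$, let $l=h^p$, and let $\omega_i$ be a faithful character of $C_{q_i}$. We view them all as characters of $G$ and identify a character with its complex line. For $x\in X$ let $\omega_x$ be the product of the $\omega_i$ over those $i$ with $x\notin D_i$. The \emph{representations of the weighted system} are
\[
V=\bigoplus_{\beta(x)=1}h\omega_x\;\oplus\bigoplus_{\beta(x)=-1}l\omega_x,
\qquad
W=\bigoplus_{\beta(x)=1}l\omega_x\;\oplus\bigoplus_{\beta(x)=-1}h\omega_x\;\oplus\; h^{\oplus\beta(X)} .
\]
As vector spaces, $V=\bC^X$ and $W=\bC^X\oplus\bC^{\beta(X)}$. For $I\subseteq\{1,\dots,k\}$ put $Q_I=\prod_{i\in I}C_{q_i}$ and $D_I=\bigcap_{i\in I}D_i$. Then
\begin{equation}\label{fixed}
V^{Q_I}=\bC^{D_I},\qquad W^{Q_I}=\bC^{D_I}\oplus\bC^{\beta(X)} .
\end{equation}

\begin{lemma}\label{ineq}
The representations of a weighted system satisfy \eqref{BU}.
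\end{lemma}
\begin{proof}
Every subgroup of $G$ has the form $H=A\times Q_I$ with $A\le C_{p^2}$. Counting lines gives
\[
\dim_\bC W^H-\dim_\bC V^H=
\begin{cases}
\beta(X)&\text{if }A=1,\\
\beta(D_I)&\text{if }A=C_p,\\
0&\text{if }A=C_{p^2}.
\end{cases}
\]
Since $\beta$ is monotone on $\sL$, this number does not increase when $A$ or $I$ is enlarged. This is \eqref{BU}.
\end{proof}

Let $\sM(X)$ be the space of maps $\varphi:\bC^X\to\bC^X$ such that $\varphi^{-1}(0)=\{0\}$ and $\varphi(tz)=t\varphi(z)$ for all real $t\ge0$. It carries the topology of uniform convergence on the unit sphere and is homotopy equivalent to the space of self-maps of that sphere. Hence, for $X\neq\emptyset$, its path components are indexed by the degree. We use the maps
\[
[m]:\bC\to\bC,\qquad [m](w)=|w|\,(w/|w|)^m\qquad(m\in\bZ)
\]
as homogeneous versions of the power maps.

We say that $\varphi$ \emph{respects} a subset $D$ if $\varphi^{-1}(\bC^D)=\bC^D$. In this case $\varphi$ restricts to an element of $\sM(D)$, whose degree we denote by $\deg_D\varphi$.

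\begin{prop}\label{getF}
Let $V,W$ be the representations of a weighted system, and suppose that there is an isovariant map $V\to W$. Then some $F\in\sM(X)$ respects every member of $\sL$ and is $C_{p^2}$-equivariant. Here $C_{p^2}$ acts on the source $\bC^X$ as on $V$, and on the target $\bC^X$ as on the first summand of $W$.
\end{prop}
\begin{proof}
An isovariant map $f$ satisfies $f^{-1}(W^H)=V^H$ for every subgroup $H$. Let $F_0$ be the composite of $f$ with the projection $W\to\bC^X$. By \eqref{fixed}, $F_0^{-1}(\bC^D)=\bC^D$ for all $D\in\sL$, including $D=\emptyset$. Put $F(0)=0$ and $F(z)=|z|\,F_0(z/|z|)$ for $z\ne0$.
\end{proof}

\section{Splittings and degrees}\label{s2}

Let $D\subseteq X$, and let $\pi$ and $\pi'$ be the projections of $\bC^X$ onto $\bC^D$ and $\bC^{X\setminus D}$. A map $\varphi\in\sM(X)$ is \emph{split along $D$} if it is the product of an element of $\sM(D)$ and an element of $\sM(X\setminus D)$. A collection of subsets cuts $X$ into non-empty pieces, which we call its \emph{atoms}. A map that is split along every member of the collection is a product of maps, one for each atom.

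For $s\in[0,1]$ define
\[
(T_D^s\varphi)(z)=\pi\,\varphi(\pi z+s\pi'z)+\pi'\,\varphi(s\pi z+\pi'z).
\]
In words, when computing an output coordinate we multiply by $s$ all the input coordinates that lie on the other side of $D$. This description shows that the operators $T_D^s$, for varying $D$ and $s$, commute with each other. Moreover, $T_D^1$ is the identity and $T_D^0\varphi$ is a product map with respect to $D$. In general $T^s_D\varphi$ may acquire new zeros, but the next lemma rules this out in the cases we need.

\begin{lemma}\label{split}
Let $\Lambda$ be a family of subsets of $X$ that contains $\emptyset$ and is closed under unions. If $\varphi$ respects all members of $\Lambda$, then so does $T_D^s\varphi$, for any $D\in\Lambda$ and $s\in[0,1]$. In particular, $T_D^s\varphi\in\sM(X)$. Neither its degree nor $\deg_{D'}T_D^s\varphi$, for $D'\in\Lambda$, depends on $s$.
\end{lemma}
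\begin{proof}
Fix $D'\in\Lambda$ and put $z_1=\pi z+s\pi'z$ and $z_2=s\pi z+\pi'z$. The vector $(T_D^s\varphi)(z)$ lies in $\bC^{D'}$ if and only if both $\pi\varphi(z_1)$ and $\pi'\varphi(z_2)$ do.

The condition on $\pi'\varphi(z_2)$ says that $\varphi(z_2)\in\bC^{D\cup D'}$. As $\varphi$ respects $D\cup D'$, it is equivalent to $\pi'z\in\bC^{D'}$. Assume that this holds. Then $z_1\in\bC^{D\cup D'}$, so $\pi'\varphi(z_1)\in\bC^{D'}$. Consequently,
\[
\pi\varphi(z_1)\in\bC^{D'}\iff\varphi(z_1)\in\bC^{D'}\iff z_1\in\bC^{D'}\iff z\in\bC^{D'} .
\]
Thus $T_D^s\varphi$ respects $D'$. The case $D'=\emptyset$ shows that it lies in $\sM(X)$. The statement about degrees is homotopy invariance.
\end{proof}

We now bring in the action of $\Gamma=C_{p^2}$. The following lemma is a special case of the equivariant Hopf theorem (cf.\ \cite[Ch.~II]{tD}). We write $S(U)$ for the unit sphere of a representation $U$.

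\begin{lemma}\label{eqdeg}
Let $a,m\ge0$.
\begin{enumerate}
\item If $a+m>0$, every $\Gamma$-map from $S(h^{\oplus a}\oplus l^{\oplus m})$ to itself has degree prime to $p$.
\item Every $\Gamma$-map $S(h^{\oplus (a+1)}\oplus l^{\oplus m})\to S(h^{\oplus a}\oplus l^{\oplus (m+1)})$ has degree congruent to $p$ modulo $p^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf 1.} Give the sphere a $\Gamma$-CW structure and make the map $\varphi$ cellular. There are no fixed points, so every orbit of cells has length divisible by $p$. The diagonal entries of the cellular chain map are constant along orbits. Hence $p$ divides the Lefschetz number, which is $1-\deg\varphi$.

{\bf 2.} Applying $[p]$ to one coordinate of type $h$ gives a $\Gamma$-map $\varphi_0$ of degree $p$. Let $\varphi$ be another $\Gamma$-map. Both send the $C_p$-fixed sphere $S(l^{\oplus m})$ into $S(l^{\oplus(m+1)})$. The former is a free $\Gamma/C_p$-complex of dimension $2m-1$, and the latter is $2m$-connected. So the two restrictions are equivariantly homotopic.

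All the remaining cells of the source are free, and they include all cells of the top dimension $n$. The target is $(n-1)$-connected. We may therefore deform $\varphi$ equivariantly so that it agrees with $\varphi_0$ on the $(n-1)$-skeleton. Now $\deg\varphi-\deg\varphi_0$ is a sum of contributions from the $n$-cells. Since $\Gamma$ preserves orientations, the $p^2$ cells of an orbit contribute equally.
\end{proof}

Let $v_p$ denote the $p$-adic valuation.

\begin{prop}\label{degF}
Let $F$ be as in Proposition~\ref{getF}.
\begin{enumerate}
\item If $D\in\sL$ has weight $1$, then $v_p(\deg_DF)=1$.
\item Suppose that $\beta(X)=p$ and that $\sL$ contains $p$ pairwise disjoint sets of weight $1$, together with all their unions. Then $v_p(\deg F)=p$.
\end{enumerate}
\end{prop}
\begin{proof}
The first statement is Lemma~\ref{eqdeg}(2), applied to the restriction of $F$ to $\bC^D$.

For the second, call the sets $A_1,\dots,A_p$ and let $R$ be the complement of their union. By Lemma~\ref{split}, the map $F'=T^0_{A_1}\cdots T^0_{A_p}F$ has the same degree as $F$. It is a product of maps of degree $\deg_{A_i}F$ on the spaces $\bC^{A_i}$ and, if $R\neq\emptyset$, a map on $\bC^R$. The last factor is $\Gamma$-equivariant. Since $\beta(R)=0$, its source and target are isomorphic $\Gamma$-representations. Its degree is prime to $p$ by Lemma~\ref{eqdeg}(1).
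\end{proof}

\section{A characteristic class}\label{s3}

Let $QS^0=\varinjlim\Omega^nS^n$, and let $Q_0S^0$ be its component of degree zero. By a theorem of Serre \cite{Ser}, the stable stems $\pi^s_j$ are finite for $j>0$, they have no $p$-torsion for $0<j<2p-3$, and the $p$-part of $\pi^s_{2p-3}$ is cyclic of order $p$. Hence
\begin{equation}\label{conn}
H^j(Q_0S^0;\bF_p)=0\quad\text{for }0<j<2p-3,\qquad H^{2p-3}(Q_0S^0;\bF_p)\cong\bF_p .
\end{equation}
Fix a generator $\kappa$ of the last group.

For a connected space $Y$ let $\pi^0(Y)=[Y,QS^0]$ be its stable cohomotopy ring. An element $\xi\in\pi^0(Y)$ has a degree $a\in\bZ$, and $\xi-a$ is a map to $Q_0S^0$. Put
\[
\kappa(\xi)=(\xi-a)^*\kappa\in H^{2p-3}(Y;\bF_p).
\]

\begin{lemma}\label{leibniz}
If $\xi,\xi'\in\pi^0(Y)$ have degrees $a,a'$, then
\[
\kappa(\xi+\xi')=\kappa(\xi)+\kappa(\xi'),\qquad \kappa(\xi\xi')=a'\kappa(\xi)+a\,\kappa(\xi').
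\]
\end{lemma}
\begin{proof}
By \eqref{conn} and the K\"unneth formula, a class in $H^{2p-3}(Q_0S^0\times Q_0S^0;\bF_p)$ is determined by its restrictions to the two axes. Therefore the sum map pulls $\kappa$ back to $\kappa\times1+1\times\kappa$. The product map is null-homotopic on both axes, so it pulls $\kappa$ back to zero. It remains to write
\[
\xi\xi'-aa'=a'(\xi-a)+a(\xi'-a')+(\xi-a)(\xi'-a'). \qedhere
\]
\end{proof}

A \emph{family} is a map $\varphi:Y\to\sM(X)$, $y\mapsto\varphi_y$. Passing to one-point compactifications and stabilising turns it into an element $[\varphi]\in\pi^0(Y)$. We write $\kappa(\varphi)$ for $\kappa([\varphi])$. Both the pointwise product and the pointwise composite of two families represent the product of their classes. If $\varphi$ is homotopic to a constant family, then $\kappa(\varphi)=0$.

From now on $\wB$ is the unit sphere in $\bC^{p-1}$, on which $C_p$ acts by scalars, and $B=\wB/C_p$. So $B$ is a lens space of dimension $2p-3$, and it is a circle if $p=2$. A \emph{frame} is a map $u:\wB\to\bR^X$ such that, for every $y\in B$, its values $u_1,\dots,u_p$ at the $p$ points above $y$ are orthonormal. A frame defines a family $\theta^u:B\to\sM(X)$ by
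\[
\theta^u_y\Big(\sum_{i=1}^p w_iu_i+z'\Big)=\sum_{i=1}^p[p](w_i)\,u_i+z'
\qquad(w_i\in\bC,\ z'\perp u_1,\dots,u_p).
\]

The next computation is a geometric form of the well-known formula
\[
p\,[C_p/C_p]+(p^{p-1}-1)\,[C_p/1]
\]
for the multiplicative induction of a set with $p$ elements to the Burnside ring of $C_p$. That the $p$-th extended power of a map of degree $p$ detects the first $p$-torsion of the stable stems is classical (cf.\ \cite{Tod}).

\begin{lemma}\label{model}
For every frame $u$ we have $\kappa(\theta^u)\neq0$.
\end{lemma}
\begin{proof}
The vector $u_1+\dots+u_p$ depends continuously on $y\in B$. Its preimages under $\theta^u_y$ are the vectors $\sum\zeta_iu_i$ with $\zeta_i^p=1$. They form a covering space $Z\to B$, on whose fibre the monodromy permutes the $\zeta_i$ cyclically. Thus $Z$ consists of $p$ copies of $B$ and $p^{p-1}-1$ copies of $\wB$.

Near a point of $Z$ the map $\theta^u_y$ is a diffeomorphism. On the line $\bC u_i$ its derivative is multiplication by $\zeta_i^{-1}$, followed by stretching the imaginary direction by the factor $p$. On the orthogonal complement of these lines it is the identity. Undo the stretching linearly, and choose once and for all a path in the circle from each $p$-th root of unity to $1$. This deforms the derivative to the identity, continuously over the whole of $Z$. By the Pontryagin--Thom construction, $[\theta^u]$ is therefore the transfer of $1$ along $Z\to B$:
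\[
[\theta^u]=p+(p^{p-1}-1)\,\tau ,
\]
where $\tau$ is the transfer of $1$ along $\wB\to B$. Lemma~\ref{leibniz} gives $\kappa(\theta^u)=-\kappa(\tau)$.

The class $\tau-p$ is the composite $B\to BC_p\to B\Sigma_p\to B\Sigma_\infty\to Q_0S^0$. Consider $H_{2p-3}(-;\bF_p)$. The first map is onto, because $B$ is the $(2p-3)$-skeleton of $BC_p$. The second is onto $H_{2p-3}(B\Sigma_p;\bF_p)\cong\bF_p$, because $C_p$ is a Sylow subgroup. The third is injective by Nakaoka's theorem \cite{Nak}, and the fourth is an isomorphism by the Barratt--Priddy theorem \cite{BP}. So the composite is non-zero, and $\kappa(\tau)\ne0$.
\end{proof}

A \emph{good cover} $(B_\alpha)$ of $B$ is a finite cover by subcomplexes of some triangulation, all of whose non-empty intersections are contractible. Let $\sN$ be the poset of non-empty sets $c$ of indices for which $B_c=\bigcap_{\alpha\in c}B_\alpha$ is non-empty.

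Suppose that a collection $\sD_\alpha$ of subsets of $X$ is given for each $\alpha$, and put $\sD_c=\bigcup_{\alpha\in c}\sD_\alpha$. We call a family $\varphi:B\to\sM(X)$ \emph{adapted} if $\varphi_y$ is split along every member of $\sD_\alpha$ whenever $y\in B_\alpha$. Over $B_c$, an adapted family has one factor for each atom of $\sD_c$. The degree of this factor is constant, since $B_c$ is connected.

\begin{prop}\label{rigid}
Let $\varphi$ and $\psi$ be adapted families. Suppose that, for every $c\in\sN$, they have the same degree on each atom of $\sD_c$, and that at least two of these degrees are divisible by $p$. Then $\kappa(\varphi)=\kappa(\psi)$.
\end{prop}
\begin{proof}
We first make all atoms large. Replace $X$ by $X\times\{1,\dots,M\}$ and each subset $D$ by $D\times\{1,\dots,M\}$. Let the two families act as before on the first copy of $\bC^X$ and as the identity on the others. This changes neither their stable classes nor their degrees. By the Freudenthal theorem we can choose $M$ so that, for every atom $A$, each component of $\sM(A)$ has the same cohomology as $Q_0S^0$ in degrees at most $2p-3$.

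For $c\in\sN$ let $\sM_c\subseteq\sM(X)$ consist of the maps that are split along all members of $\sD_c$ and have the given degrees on its atoms. It is a product of components of the spaces $\sM(A)$. By \eqref{conn}, it is connected and has no mod $p$ cohomology in degrees strictly between $0$ and $2p-3$. If $c\subseteq c'$, then $\sM_{c'}\subseteq\sM_c$. Form
\[
U=\hocolim_{c\in\sN}\sM_c ,
\]
with its natural maps $\epsilon:U\to\sM(X)$ and $\rho:U\to|\sN|$.

In the cohomology spectral sequence of this homotopy colimit \cite[Ch.~XII]{BK}, the bottom row is $H^*(|\sN|;\bF_p)$ and the rows $1,\dots,2p-4$ vanish. Hence the sequence
\[
H^{2p-3}(|\sN|;\bF_p)\xrightarrow{\ \rho^*\ }H^{2p-3}(U;\bF_p)\longrightarrow\prod_{c\in\sN}H^{2p-3}(\sM_c;\bF_p)
\]
is exact. On $\sM_c$ the family $\epsilon$ is a product of families, at least two of which have degree divisible by $p$. By Lemma~\ref{leibniz}, $\kappa(\epsilon)$ restricts to zero on each $\sM_c$. So $\kappa(\epsilon)=\rho^*\lambda$ for some class $\lambda$.

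Put $B'=\hocolim_{c\in\sN}B_c$. The natural map $B'\to B$ is a homotopy equivalence. The restrictions $B_c\to\sM_c$ of $\varphi$ induce a map $B'\to U$. Its composite with $\epsilon$ is the pull-back of $\varphi$ to $B'$, and its composite with $\rho$ is the natural map $B'\to|\sN|$. Thus the pull-back of $\kappa(\varphi)$ to $B'$ equals the pull-back of $\lambda$. The same holds for $\psi$.
\end{proof}

\section{The obstruction}\label{s4}

Let $(X,\sL,\beta)$ be a weighted system with $\beta(X)=p$. An \emph{exchange structure} on it consists of a good cover $(B_\alpha)$ of $B$, non-empty collections $\sD_\alpha\subseteq\sL$ of sets of weight $1$, and a frame $u$. These data must satisfy four conditions.
\begin{enumerate}
\item[(E1)] For every $c\in\sN$, any two members of $\sD_c$ are nested or disjoint, and every union of members of $\sD_c$ lies in $\sL$.
\item[(E2)] For some $c\in\sN$, the collection $\sD_c$ contains $p$ pairwise disjoint sets.
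\item[(E3)] The members of $\{X\}\cup\bigcup_\alpha\sD_\alpha$ can be listed so that each contains an element lying in none of the earlier ones.
\item[(E4)] If $y\in B_\alpha$ and $D\in\sD_\alpha$, then one of the vectors $u_1,\dots,u_p$ above $y$ lies in $\bR^D$ and the others are orthogonal to $\bR^D$.
\end{enumerate}

\begin{theorem}\label{main}
Let $V,W$ be the representations of a weighted system that admits an exchange structure. Then $V$ and $W$ satisfy \eqref{BU}, but there is no isovariant map $V\to W$.
\end{theorem}
\begin{proof}
The inequalities hold by Lemma~\ref{ineq}. Suppose that an isovariant map exists, and take $F$ from Proposition~\ref{getF}. We deform $F$ to an adapted family and then compare it with $\theta^u$.

Choose open neighbourhoods $O_\alpha\supseteq B_\alpha$ so small that the $O_\alpha$ with $\alpha\in c$ have a common point only if $B_c\ne\emptyset$. Choose functions $s_\alpha:B\to[0,1]$ that vanish on $B_\alpha$ and equal $1$ outside $O_\alpha$. Define
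\[
\varphi_y=\Big(\prod_\alpha\prod_{D\in\sD_\alpha}T_D^{\,s_\alpha(y)}\Big)F .
\]
For a given $y$, the indices with $s_\alpha(y)\ne1$ form an element $c$ of $\sN$. By (E1), the unions of members of $\sD_c$ form a family to which Lemma~\ref{split} applies. Hence $\varphi$ is a family in $\sM(X)$. It is adapted, because the operators commute and $s_\alpha$ vanishes on $B_\alpha$. The same lemma gives
\[
\deg\varphi_y=\deg F,\qquad \deg_D\varphi_y=\deg_DF\qquad(y\in B_\alpha,\ D\in\sD_\alpha).
\]
Moving all the $s_\alpha$ linearly to the constant function $1$ deforms $\varphi$, within $\sM(X)$, to the constant family $F$. Therefore
\begin{equation}\label{zero}
\kappa(\varphi)=0 .
\end{equation}

By (E4), the family $\theta^u$ is adapted as well, and
\[
\deg\theta^u_y=p^p,\qquad\deg_D\theta^u_y=p\qquad(y\in B_\alpha,\ D\in\sD_\alpha).
\]
Proposition~\ref{degF} applies by (E1) and (E2). It shows that the degrees of $\varphi$ and $\theta^u$ just listed differ by units of $\bZ_{(p)}$. Going through the list in (E3), we can therefore choose units $m_x\in\bZ_{(p)}^\times$, $x\in X$, such that
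\[
\deg F=p^p\prod_{x\in X}m_x,\qquad \deg_DF=p\prod_{x\in D}m_x\quad\text{for all }D\in\bigcup_\alpha\sD_\alpha .
\]
Write $m_x=\mu_x/\nu_x$ with integers $\mu_x,\nu_x$ prime to $p$. Let $\Delta_\mu$ and $\Delta_\nu$ be the elements of $\sM(X)$ that act on the coordinate $x$ by $[\mu_x]$ and $[\nu_x]$ respectively.

The families $\Delta_\nu\circ\varphi$ and $\Delta_\mu\circ\theta^u$ are adapted. Over $B_c$ they have the same non-zero degree on $X$ and on every member of $\sD_c$. By (E1), each atom of $\sD_c$ is obtained from $X$, or from a member of $\sD_c$, by removing pairwise disjoint members of $\sD_c$. Degrees multiply in products, so the two families have the same degree on every atom.

Pick any $D\in\sD_c$. The degree on $D$ has valuation $1$, and the degree on $X\setminus D$ has valuation $p-1\ge1$. So each of these two sets contains an atom whose degree is divisible by $p$. Proposition~\ref{rigid} and Lemma~\ref{leibniz} now give
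\[
\deg(\Delta_\nu)\,\kappa(\varphi)=\kappa(\Delta_\nu\circ\varphi)=\kappa(\Delta_\mu\circ\theta^u)=\deg(\Delta_\mu)\,\kappa(\theta^u).
\]
The left-hand side vanishes by \eqref{zero}. The right-hand side does not, by Lemma~\ref{model}, since $\deg(\Delta_\mu)$ is prime to $p$. This is a contradiction.
\end{proof}

\section{Groups without the complete IB-property}\label{s5}

For a cyclic group and a divisor $n$ of its order, let $L_n$ be any complex line whose character has order $n$. The choice of character is immaterial. Indeed, $[m]$ is an isovariant map from a character $\chi$ to $\chi^m$ whenever $m$ is prime to the order of $\chi$, and direct sums and composites of isovariant maps are isovariant.

Our first example is small. For $t,q,r=3,5,7$ it is the pair displayed at the beginning of the paper.

\begin{theorem}\label{th420}
Let $t,q,r$ be distinct odd primes. The representations
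\begin{align*}
V&=L_{4q}\oplus L_{4r}\oplus L_{4t}\oplus L_{2tq}\oplus L_{2tr}\oplus L_{4tqr},\\
W&=L_{2q}\oplus L_{2r}\oplus L_{2t}\oplus L_{4tq}\oplus L_{4tr}\oplus L_{2tqr}\oplus L_4\oplus L_4
\end{align*}
of the cyclic group of order $4tqr$ satisfy \eqref{BU}, but there is no isovariant map $V\to W$.
\end{theorem}
\begin{proof}
Take $p=2$ and $X=\{1,\dots,6\}$, and let $\beta$ have the values $1,1,1,-1,-1,1$ in this order. Let $\sL$ be generated by
\[
D_1=\{1,2\},\qquad D_2=\{2,3,5\},\qquad D_3=\{1,3,4\},
\]
with the primes $q_1=t$, $q_2=q$, $q_3=r$. The members of $\sL$ are as follows:
\begin{itemize}
\item $\emptyset$, of weight $0$;
\item $\{1\}$, $\{2\}$, $\{3\}$, $D_2$ and $D_3$, of weight $1$;
\item $D_1$ and $X$, of weight $2$.
\end{itemize}
The weight is monotone, so this is a weighted system. The characters $\omega_x$, $x=1,\dots,6$, have orders $q,r,t,tq,tr,tqr$. Hence its representations are $V$ and $W$.

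Divide the circle $B$ into five consecutive closed arcs $B_1,\dots,B_5$. Each $\sD_\alpha$ consists of the single set shown in the table. The table also describes an orthonormal pair $(u_1,u_2)$ along each arc, where an arrow means rotation through a quarter circle.
\[
\begin{array}{c|ccccc}
\text{arc}&B_1&B_2&B_3&B_4&B_5\\\hline
\text{set}&\{2\}&\{2,3,5\}&\{3\}&\{1,3,4\}&\{1\}\\
u_1&e_2&e_2\to e_3&e_3&e_3\to e_1&e_1\\
u_2&e_1&e_1&e_1\to e_2&e_2&e_2
\end{array}
\]
After one turn, $u_1$ and $u_2$ have changed places. They therefore define a frame on the connected double cover $\wB$.

On each arc $u_1$ is supported in the listed set and $u_2$ outside it, which gives (E4). The sets on adjacent arcs are nested, except on $B_5$ and $B_1$. There they are disjoint and their union is $D_1\in\sL$. This gives (E1) and (E2). The list $\{1\},\{2\},\{3\},D_2,D_3,X$ gives (E3). Theorem~\ref{main} completes the proof.
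\end{proof}

For an arbitrary prime we build the weighted system from the lens space itself.

\begin{theorem}\label{thp}
For every prime $p$ there is an integer $k(p)$ with the following property. If $q_1,\dots,q_{k(p)}$ are distinct primes different from $p$, then the cyclic group of order $p^2q_1\cdots q_{k(p)}$ does not have the complete IB-property.
\end{theorem}
\begin{proof}
Triangulate $B$ as a simplicial complex and lift the triangulation to $\wB$. A closed simplex $\sigma$ of $B$ has $p$ pairwise disjoint lifts $\sigma^1,\dots,\sigma^p$. We shall use the following observation:
\begin{equation}\label{onelift}
\text{a closed simplex of $\wB$ meets at most one lift of $\sigma$.}
\end{equation}
Indeed, its intersection with the preimage of $\sigma$ projects homeomorphically onto an intersection of two simplices of $B$, and so is connected or empty.

Let $X$ consist of the non-empty simplices of $\wB$ and $p$ further elements. Put $\beta(\tau)=(-1)^{\dim\tau}$ for a simplex $\tau$, and $\beta=1$ on the further elements. An odd-dimensional sphere has Euler characteristic zero, so $\beta(X)=p$. For a simplex $\tau$ of $\wB$ let $D_\tau$ be the set of its non-empty faces. Then $\beta(D_\tau)=1$.

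Let $\sL$ consist of $X$ and all the sets
\[
D_{\tau_1}\cup\dots\cup D_{\tau_j}\qquad(0\le j\le p),
\]
where $\tau_1,\dots,\tau_j$ are faces of distinct lifts of one simplex of $B$. Such a set has weight $j$.

Consider two such sets $D$ and $D'$, coming from simplices $\sigma$ and $\sigma'$ of $B$. Each lift of $\sigma\cap\sigma'$ lies in exactly one lift of $\sigma$ and in exactly one lift of $\sigma'$. So $D\cap D'$ is a set of the same kind, coming from $\sigma\cap\sigma'$, or is empty. If $D\subseteq D'$, then each simplex $\tau_i$ defining $D$ is a face of one of the simplices defining $D'$. By \eqref{onelift}, different $\tau_i$ are faces of different simplices, so $\beta(D)\le\beta(D')$. Thus $(X,\sL,\beta)$ is a weighted system. We take all members of $\sL$ other than $X$ as generators, and let $k(p)$ be their number.

It remains to find an exchange structure. The vertices of the barycentric subdivision of $B$ are indexed by the simplices $\sigma$ of $B$. Let $t_\sigma:B\to[0,1]$ be the corresponding barycentric coordinates, and put
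\[
B_\sigma=\{y\in B: t_\sigma(y)\ge t_{\sigma'}(y)\text{ for all }\sigma'\},\qquad
\sD_\sigma=\{D_{\sigma^1},\dots,D_{\sigma^p}\}.
\]
The sets $B_\sigma$ are the closed stars of these vertices in the second barycentric subdivision. They form a good cover, and $\sN$ is the poset of chains of simplices.

For a chain $c$ with largest element $\sigma$, the collection $\sD_c$ consists of $p$ nested sequences, one inside each of the disjoint sets $D_{\sigma^i}$. This gives (E1) and (E2). For (E3), list the sets $D_\tau$ by increasing dimension of $\tau$ and put $X$ last.

Finally, let $t_\tau$ be the analogous coordinates on $\wB$. Define functions on $\wB$ by
\[
w_\tau=\max\Big(0,\;t_\tau-\max_{\tau'\subsetneq\tau}t_{\tau'}\Big),
\]
where the inner maximum is zero if $\tau$ is a vertex. At any point, the simplices with $t_\tau>0$ form a chain, and the smallest of them has $w_\tau>0$. So we may let $u$ be the unit vector in the direction of $\sum_\tau w_\tau e_\tau$.

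Suppose that $y\in B_\sigma$. We can number the points above $y$ so that $t_{\sigma^i}$ is a largest coordinate at the $i$-th point. If $w_\tau>0$ at this point, then $\tau$ is comparable with $\sigma^i$ and cannot contain it properly. Hence $u_i$ is supported in $D_{\sigma^i}$. These sets are pairwise disjoint, so $u$ is a frame satisfying (E4). Theorem~\ref{main} now applies.
\end{proof}

\begin{cor}\label{corfinal}
A finite abelian group $G$ fails to have the complete IB-property in each of the following cases.
\begin{enumerate}
\item The exponent of $G$ is divisible by $4$ and by three distinct odd primes.
\item For some prime $p$, the exponent of $G$ is divisible by $p^2$ and by $k(p)$ other distinct primes.
\end{enumerate}
In particular, there are cyclic groups of odd order without this property.
\end{cor}
\begin{proof}
The group $G$ has a cyclic quotient of the order required in Theorem~\ref{th420} or Theorem~\ref{thp}. Inflate the two representations to $G$. The inequalities \eqref{BU} continue to hold, and an isovariant map for $G$ would be isovariant for the quotient.
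\end{proof}

Our method needs an element of order $p^2$, because Lemma~\ref{eqdeg}(2) is our only source of degrees that are divisible by $p$ exactly once. We expect that this restriction reflects the truth, but we have not proved it.

\begin{con}
Every finite abelian group of square-free exponent has the complete IB-property.
\end{con}

\end{document}
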